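\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\def\C{\mathbb C}
\def\CC{\widehat{\mathbb C}}
\newtheorem{la}{Lemma}
\numberwithin{la}{section}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}
\title{Picard's theorem for systems of transcendental equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f_1,\dots,f_n$ be arbitrary transcendental meromorphic functions and let
$A_1,\dots,A_n$ be algebraic functions of $n$ variables. We show that the
solutions of the system $f_j(z_j)=A_j(z_1,\dots,z_n)$ are Zariski dense, unless
one of the equations involves only one variable and is exceptional in the sense
of Picard. This contains Bergweiler's theorem on fixed points of composite
functions, the theorem of Brownawell and Masser on exponential equations, and its
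analogue for the Gamma function. We also obtain solutions which generalize fixed
points with large multipliers.
\end{abstract}
\maketitle

\section{Introduction and main results}
Gross conjectured that the system $g(z_1)=z_2$, $f(z_2)=z_1$ has infinitely many
solutions whenever $f$ and $g$ are transcendental and entire. Bergweiler proved
this in~\cite{Ber90}. He later strengthened the result in~\cite{Ber91}
and~\cite[Theorem~2]{Ber06}, arriving at the following statement.

\begin{tha}
A composition of two transcendental entire functions has a sequence of fixed
points whose multipliers tend to~$\infty$.
\end{tha}

For related results on meromorphic functions see~\cite{Ber92}
and~\cite[\S3]{Ber93}. In all these results the functions are arbitrary, but the
system is special. In the work motivated by Zilber's conjecture on exponential
equations it is the other way round. Call an irreducible algebraic variety
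$V\subset\C^n\times\C^n$ {\em dominant} if its projection to the first factor has
dense image.

\begin{thb}
Let $f=\exp$ or $f=\Gamma$, and let $V$ be a dominant variety on which no
coordinate is constant. Then the points of $V$ of the form
$(z_1,\dots,z_n,f(z_1),\dots,f(z_n))$ are Zariski dense in~$V$.
\end{thb}

The exponential case is due to Brownawell and Masser~\cite[Proposition~2]{BM};
see also~\cite{AKM,DFT}. The case of the Gamma function is due to Eterovi\'c and
Padgett~\cite[Theorem~1.1]{EP}. The proofs use periodicity and Stirling's
formula, respectively.

We shall see that neither the system nor the functions need to be special. Let
$f$ be transcendental and meromorphic in~$\C$. An irreducible algebraic curve in
$\C^2$, other than a vertical line, is called {\em exceptional} for $f$ if it
meets the graph of $f$ in a finite set. By Picard's theorem there are at most two
such curves. If $f$ has only finitely many poles, there is at most one, and it is
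the graph of a rational function (see Lemma~\ref{germs}). Write
$\pi_j(z,w)=(z_j,w_j)$.

\begin{thm}\label{main}
Let $f_1,\dots,f_n$ be transcendental meromorphic functions in $\C$ and let
$V\subset\C^n\times\C^n$ be a dominant variety. The points of $V$ of the form
$$(z_1,\dots,z_n,f_1(z_1),\dots,f_n(z_n))$$
are Zariski dense in $V$ if and only if there is no $j$ for which $\pi_j(V)$ lies
in an exceptional curve of~$f_j$.
\end{thm}

Thus the only obstruction is the one already present in one variable. Nothing is
assumed about the growth of the $f_j$, which may be completely unrelated.

A function of finite order with finitely many poles and an exceptional curve has
the form $R_1+R_2e^P$, with $R_1,R_2$ rational and $P$ a polynomial. Hence
$1/\Gamma$ and the Riemann zeta function, which have order one and maximal type,
have no exceptional curve, and $w=0$ is the only exceptional curve of $\exp$ and
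of~$\Gamma$. So Theorem~\ref{main} contains Theorem~B. It also shows that the
conclusion of Theorem~B holds for the zeta function and {\em every} dominant
variety, and it allows us to mix these functions.

Dominance cannot simply be omitted: consider $z_1=z_2$, $w_1=w_2$ with
$f_1=\exp$ and $f_2=2\exp$. For particular functions weaker conditions are
conjectured to suffice~\cite{AKM,EP}. We do not address these conjectures.

If $\dim V=n$, then $V$ is generically the graph of a multivalued algebraic map
$A$, and we are solving the system
\begin{equation}\label{system}
F_j(z):=f_j(z_j)-A_j(z_1,\dots,z_n)=0,\qquad j=1,\dots,n.
\end{equation}
Let $0<\varepsilon<1$. We call a solution {\em $\varepsilon$-diagonal} if there
are weights $\kappa_1,\dots,\kappa_n>0$ such that, at this solution and for
all~$j$,
\begin{equation}\label{diag}
\sum_{i\neq j}\kappa_i\,|\partial_iF_j|<\varepsilon\,\kappa_j\,|\partial_jF_j|.
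\end{equation}
The Jacobian matrix of $F$ is then invertible.

\begin{thm}\label{strong}
Let $f_1,\dots,f_n$ and $V$ be as in Theorem~\ref{main}, with $\dim V=n$. Suppose
that no $A_j$ is a function of $z_j$ alone. Then for every $\varepsilon$ the
$\varepsilon$-diagonal solutions of \eqref{system} are Zariski dense in~$V$.
\end{thm}

For example, let the $f_j$ be entire and let $P_j$ be polynomials, each involving
a variable other than~$z_j$. Then the map $\C^n\to\C^n$ with components
$f_j(z_j)+P_j(z)$ takes every value on a Zariski dense set of noncritical points.
We state two applications to dynamics. The first one contains Theorem~A.

\begin{thm}\label{cycles}
Let $n\geq2$, let $f_1,\dots,f_n$ be transcendental and meromorphic in $\C$ and
let $M>0$. Then the points $(z_1,\dots,z_n)$ satisfying
$$f_1(z_1)=z_2,\ \dots,\ f_n(z_n)=z_1\quad\text{and}\quad
|f_1'(z_1)\cdots f_n'(z_n)|>M$$
are Zariski dense in~$\C^n$.
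\end{thm}

A {\em transcendental H\'enon map} is a map $(z,w)\mapsto(f(z)-\delta w,z)$ with
$f$ transcendental entire and $\delta\neq0$. Arosio, Benini, Forn{\ae}ss and
Peters~\cite{ABFP} proved that such a map has infinitely many cycles of each
period $n\geq3$, and noted that periods $1$ and $2$ may be absent.

\begin{thm}\label{henon}
The saddle fixed points of any composition of at least three transcendental
H\'enon maps are Zariski dense in~$\C^2$.
\end{thm}

Our starting point is the normal family argument of~\cite[\S\S2--3]{Ber06}. From
there we take the normalization by the maximum modulus, the distinction according
to whether certain rescalings are quasinormal, the use of Harnack's inequality,
and the selection of suitable points of non-normality by counting. A similar count
appears in~\cite{ABFP}. For general systems there are two further difficulties.
The orders of magnitude of the $n$ unknowns determine each other, and we find them
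by a contraction argument. Moreover, some unknowns may remain bounded. These
satisfy a limit system of the same kind, which we solve by induction.

In \S\ref{proof2} we prove a local form of Theorem~\ref{strong}.
Theorem~\ref{main} is deduced from it in~\S\ref{proof1}, and the applications
follow in~\S\ref{proof34}.

\section{Proof of Theorem~\ref{strong}}\label{proof2}
\subsection{Preliminary Lemmas}
Let $\C^*=\C\backslash\{0\}$ and $D=\{z\in\C:|z|>R\}$, where $R\geq1$. A function
meromorphic in $D$ is called {\em transcendental} if it is not meromorphic
at~$\infty$. Convergence always means locally uniform convergence in the
spherical metric. A sequence of functions ``on'' a domain need only be defined on
each compact subset from some index on.

A value $y$ is {\em totally ramified} for $G$ if $G$ has no simple $y$-point.
Omitted values are included. The following lemma is a standard consequence of the
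second fundamental theorem~\cite[Chapter~2]{Hay}, applied to $G\circ\exp$.

\begin{la}\label{nev}
A nonconstant function $G$ meromorphic in $\C$ or $\C^*$ has at most four totally
ramified values. If $G$ omits $0$ and $\infty$, then it has no others.
\end{la}

We call a point {\em singular} for a sequence of meromorphic functions if no
subsequence converges in a neighborhood of it.

\begin{la}\label{zal}
Let $(g_k)$ be a sequence of meromorphic functions on a plane domain.

{\rm(a)} Some subsequence converges outside its set of singular points.

{\rm(b)} If $v$ is singular for $(g_k)$, then there are $v_k\to v$ and
$\rho_k\to0$ such that a subsequence of $g_k(v_k+\rho_k\zeta)$ converges to a
nonconstant function meromorphic in~$\C$.
\end{la}

For (a), run through a countable base of disks, pass to a subsequence converging
in the current disk whenever there is one, and take the diagonal sequence. Note
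that further subsequences have the same singular points. Part (b) is the local
form of Zalcman's lemma~\cite{Zal}. We call the limit in (b) a {\em Zalcman limit
at~$v$}.

\begin{la}\label{lehto}
Let $g$ be transcendental in $D$. Then there are $Y\in\{\C,\C^*\}$ and affine
maps $\ell_k$ such that, on $Y$, we have $\ell_k\to\infty$ and $g\circ\ell_k$
converges to a nonconstant meromorphic function.
\end{la}
\begin{proof}
By a theorem of Lehto~\cite{Leh}, the spherical derivative satisfies
$\limsup_{z\to\infty}|z|g^\#(z)\geq\frac12$. Choose $z_k\to\infty$ with
$|z_k|g^\#(z_k)\geq\frac13$ and apply Lemma~\ref{zal}(a) to $g(z_ku)$ on~$\C^*$.
If there is no singular point, the limit is nonconstant. Otherwise apply
Lemma~\ref{zal}(b).
\end{proof}

If $f$ is holomorphic and transcendental in $D$, then $\log M(e^t,f)$ is convex
in $t$ and its slope tends to~$\infty$. Here $M(r,f)$ is the maximum modulus. The
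next lemma is a variant of an argument in~\cite[\S3.2]{Ber06}.

\begin{la}\label{harnack}
Let $f$ be holomorphic and transcendental in $D$ and let $r_k\to\infty$. Let
$a_k$ be holomorphic on $\C^*$, with $\log^+|a_k|=O(\log r_k)$ on compact sets,
and let $b_k>0$ with $\log b_k=O(\log r_k)$. Suppose that
$$g_k(u):=\frac{f(r_ku)-a_k(u)}{b_k}$$
converges in $\C^*\backslash S$, where $S$ is finite. Then
$\log|f(r_ku)|/\log r_k\to+\infty$ in $\C^*\backslash S$.
\end{la}
\begin{proof}
Choose a circle $|u|=\rho$ which avoids $S$. Then
$\log M(\rho,g_k)/\log r_k\to\infty$, and so $g_k\to\infty$ in
$\C^*\backslash S$. On any relatively compact subdomain containing this circle,
$\log|g_k|$ is therefore positive and harmonic for large~$k$. Harnack's
inequality gives $\log|g_k|/\log r_k\to+\infty$, and the conclusion follows.
\end{proof}

We turn to algebraic functions. Let $X$ be a connected covering of a domain
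in~$\C^n$. A function $B$ holomorphic on $X$ is {\em algebraic of degree at
most~$d$} if $P(z,B)=0$ for some polynomial $P(z,w)\neq0$ of total degree at
most~$d$. This property is preserved by invertible affine substitutions and by
multiplication with constants. It is also preserved by restriction to a slice
$z_i=v$, since we may first remove all factors $z_i-v$ from~$P$. Sums, products
and derivatives of such functions are algebraic, of a degree bounded in terms of
$d$ and~$n$. Removing the factors $w-y$ from $P$ and then putting $w=y$, we obtain
the following fact.
\begin{equation}\label{level}
\begin{minipage}{0.85\textwidth}
If $B\not\equiv y$, then some nonzero polynomial in $z$ of degree at most $d$
vanishes at all $y$-points of $B$. It depends only on $P$ and~$y$.
\end{minipage}
\end{equation}
The following compactness property is known, also in quantitative form;
cf.~\cite{RY}.

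\begin{la}\label{compact}
Let $B_k$ be holomorphic on $X$ and algebraic of degree at most~$d$.

{\rm(a)} If $(B_k)$ is bounded on a nonempty open set, then it is locally
bounded, and all limit functions are algebraic of degree at most~$d$.

{\rm(b)} If the $B_k$ have no zeros and $x_k\to x\in X$, then a subsequence of
$B_k/B_k(x_k)$ converges to a holomorphic algebraic function without zeros.
\end{la}
\begin{proof}
We may assume that the normalized equations $P_k$ of the $B_k$ tend to a
polynomial $P\neq0$. Let $Z\subset X$ be the zero set of its leading coefficient
with respect to~$w$. Let $L\subset X\backslash Z$ be a compact connected set
which meets the given open set. If $M$ is large, then $P\neq0$ on
$L\times\{|w|=M\}$. Hence $|B_k|\neq M$, and thus $|B_k|<M$, on $L$ for
large~$k$. So $(B_k)$ is locally bounded on the connected set $X\backslash Z$. By
the maximum principle, applied to small disks whose boundaries avoid $Z$, it is
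locally bounded on~$X$. Every limit $B$ satisfies $P(z,B)=0$. This proves~(a).
For (b), divide $B_k$ by its maximum modulus on a fixed closed ball and use (a)
and Hurwitz's theorem.
\end{proof}

Now let $Q(z)=\sum q_\alpha z^\alpha$ be a nonzero polynomial, let
$$\Omega=\{z\in D^n:Q(z)\neq0\},$$
and let $\widehat\Omega$ be a connected covering of the domain~$\Omega$. An
algebraic function $B$ on $\widehat\Omega$ is called a {\em unit} if it satisfies
an equation $P_0(z)+\dots+P_l(z)B^l=0$ in which the polynomials $P_0$ and $P_l$
divide~$Q$. Units have neither zeros nor poles. Every algebraic function
$B\not\equiv0$ becomes a unit when $Q$ is replaced by a suitable multiple.

For $p\in\widehat\Omega$ lying over $z$ we put
$t(p)=(\log|z_1|,\dots,\log|z_n|)$. We write $|t|$ for the maximum norm and
$e^tu=(e^{t_1}u_1,\dots,e^{t_n}u_n)$, and we put
$$H=[2+\log R,\infty)^n,\qquad
\|Q\|_t=\max_\alpha|q_\alpha|e^{\langle\alpha,t\rangle}.$$
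We call $p$ {\em admissible} if $t(p)\in H$ and $|Q(z)|\geq\|Q\|_{t(p)}$. By
Cauchy's inequality, every $t\in H$ is of the form $t(p)$ with $p$ admissible.

\begin{la}\label{lift}
Given finitely many units, there exists $C>0$ such that the following holds for
every admissible point~$p$.

{\rm(a)} Each of the units $B$ satisfies
$\bigl|\log|B(p)|\bigr|\leq C|t(p)|$.

{\rm(b)} For every $t'\in H$ there is an admissible point $p'$ with $t(p')=t'$
such that each of the units $B$ satisfies
$$\bigl|\log|B(p')|-\log|B(p)|\bigr|\leq C\,(1+|t'-t(p)|).$$
\end{la}
\begin{proof}
At admissible points $|Q|$ is bounded below by a positive constant. Hence each
divisor of $Q$ has modulus at least $e^{-O(|t(p)|)}$ there, and (a) follows from
the equation of~$B$.

By subdividing a segment, we need to prove (b) only for $|t'-t(p)|\leq1$. Suppose
that it fails for $C=k$, $p=p_k$ and $t'=t_k'$. Put $t_k=t(p_k)$, let $z_k'$ be
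the projection of an admissible point belonging to $t_k'$, and substitute
$z=e^{t_k}u$. Along a subsequence, $Q(e^{t_k}u)/\|Q\|_{t_k}$ tends to a
polynomial $Q_\infty$, and the $u$-coordinates of $p_k$ and $z_k'$ tend to points
where $Q_\infty\neq0$. Join these points by a smooth simple arc on which
$Q_\infty\neq0$ and all $|u_j|>e^{-2}$. For large $k$, a fixed simply connected
neighborhood of this arc is mapped into~$\Omega$. Lift it to $\widehat\Omega$
through $p_k$, and let $p_k'$ be the resulting lift of~$z_k'$. By
Lemma~\ref{compact}(b), all $\log|B(p_k')/B(p_k)|$ are bounded along a
subsequence. This is a contradiction.
\end{proof}

By a {\em germ} we mean a Puiseux series
$a(z)=\sum_{\nu\leq\nu_0}a_\nu z^{\nu/m}$ which converges for large $|z|$, or the
constant~$\infty$. A germ is {\em exceptional} for $f$ if the equation
$f(z)=a(z)$ has no solution of large modulus, for any determination of $z^{1/m}$.
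It is {\em totally ramified} if the equation has no simple solution of large
modulus. Both properties pass to the conjugate series.

\begin{la}\label{germs}
Let $f$ be transcendental in $D$. Then $f$ has at most two exceptional germs. For
each $d$, only finitely many algebraic germs of degree at most $d$ are totally
ramified for~$f$.
\end{la}
\begin{proof}
Substituting $z^m$ for $z$, we may assume that the germs under consideration are
single-valued. If three germs are exceptional, then their cross ratio with $f$
omits three values near $\infty$, contrary to Picard's theorem.

Suppose that infinitely many algebraic germs of bounded degree are totally
ramified. Their differences have bounded degree, so the orders of these
differences at $\infty$ lie in a finite set. By Ramsey's theorem we find five
such germs $a_1,\dots,a_5$ whose differences all have the same order. Thus
$$a_i(z)=a_1(z)+z^\nu(y_i+o(1))$$
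with distinct constants~$y_i$. Apply Lemma~\ref{lehto} to $(f-a_1)/z^\nu$. By
Lemma~\ref{nev} the limit has a simple $y_i$-point for some~$i$. By Hurwitz's
theorem, $f-a_i$ has simple zeros tending to $\infty$, a contradiction.
\end{proof}

\subsection{A local form of Theorem~\ref{strong}}\label{local}
Let $f_1,\dots,f_n$ be transcendental in $D$, and let $\Omega$ be as above. Let
$A=(A_1,\dots,A_n)$ be a local holomorphic map into $\CC^n$ which can be
continued along every path in $\Omega$, each $A_j$ being algebraic or
identically~$\infty$. We take for $\widehat\Omega$ the finite covering formed by
the branches of~$A$. Where $f_j=A_j=\infty$, we read $F_j$ in \eqref{system} as
$1/f_j-1/A_j$.

The $j$-th equation is called {\em exceptional} if $A_j$ depends on $z_j$ alone
and one of the germs at $\infty$ obtained from it by continuation in $\Omega$ is
exceptional for~$f_j$. We define {\em ramified} equations in the same way, using
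totally ramified germs.

\begin{prop}
Let $0<\varepsilon<1$ and suppose that no equation of \eqref{system} is
exceptional. Then there is a solution in $\widehat\Omega$ at which, for suitable
weights, \eqref{diag} holds for all $j$ for which the $j$-th equation is not
ramified.
\end{prop}

This implies Theorem~\ref{strong}. Indeed, given a proper subvariety $W$ of $V$,
we choose $Q$ so that the part of $V$ over $\{Q\neq0\}$ is an unbranched covering
which does not meet~$W$.

We prove the Proposition by induction on $n$, the case $n=0$ being empty. First
we normalize the system. We may increase $R$ and replace $Q$ by a multiple. Also,
up to a change of weights, \eqref{diag} is unaffected if we multiply the $F_j$ by
nonvanishing functions or change the variables separately.

Substitute $z_j^m$ for each $z_j$, where $m$ is twice the factorial of the number
of branches of~$A$. Then we have the following.
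\begin{itemize}
\item[(N1)] The branches of $A$ do not change when one variable goes once around
a circle centered at $0$ while the others are fixed.
\end{itemize}
By Lemma~\ref{germs} the exceptional germs were series in $z^{1/2}$, so they are
now single-valued. Apply to $f_j$ and $A_j$ a M\"obius transformation whose
coefficients are single-valued algebraic germs in~$z_j$. For large $R$ we can
achieve the following in this way.
\begin{itemize}
\item[(N2)] The set $E_j$ of those exceptional germs of $f_j$ which are algebraic
or $\infty$ is one of $\emptyset$, $\{\infty\}$, $\{0,\infty\}$, and $f_j$ omits
$E_j$ in~$D$. If $E_j=\emptyset$, then the germ $\infty$ is not totally ramified.
In all cases $A_j\not\equiv0,\infty$.
\end{itemize}
Let $d$ now be a bound for the degrees of the~$A_j$. Let $T_j$ be the set of
algebraic germs of degree at most $d$ which are totally ramified for~$f_j$. It is
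finite by Lemma~\ref{germs}, and we may assume that its elements converge in~$D$.
Replacing $Q$ by a multiple, we obtain the last normalization.
\begin{itemize}
\item[(N3)] Each of the functions $A_j$ and $z_i\partial_iA_j$ is a unit or
vanishes identically. If the $j$-th equation is not ramified, then
$A_j(z)\neq a(z_j)$ throughout $\widehat\Omega$, for every branch $a$ of a germ
in~$T_j$.
\end{itemize}

Suppose that some $A_j$, say $A_1$, depends only on its own variable. As the
first equation is not exceptional, it holds at some point of~$\widehat\Omega$. We
take a simple root if the equation is not ramified. Now fix $z_1$ at this root.
By (N3), none of the other equations becomes ramified, and hence none becomes
exceptional. The induction hypothesis provides a solution and weights
$\kappa_2,\dots,\kappa_n$, and it remains to take $\kappa_1$ small.

{\em From now on we assume that no $A_j$ depends on $z_j$ alone.} We have to find
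an $\varepsilon$-diagonal solution. The next lemma shows how the induction
hypothesis will be used.

Consider a partition of $\{1,\dots,n\}$ into sets $I\neq\emptyset$ and $J$, and a
nonzero polynomial $Q^*$ in the variables $u=(u_j)_{j\in J}$. Let $X^*$ be the
universal covering of $\{u\in D^J:Q^*(u)\neq0\}$, and let $Y_j\in\{\C,\C^*\}$ for
$j\in I$. Consider substitutions
$$z_j=\ell_{j,k}(\zeta_j)\quad(j\in I),\qquad z_j=u_j\quad(j\in J),$$
with nonconstant affine $\ell_{j,k}$, which lift to a sequence of maps from
$X=\prod_{j\in I}Y_j\times X^*$ to~$\widehat\Omega$. Denote by $A_{j,k}$ and
$F_{j,k}$ the pullbacks of $A_j$ and~$F_j$.

\begin{la}\label{glue}
Suppose that there are functions $L_1,\dots,L_n$ on $X^*$ with the following
properties.

{\rm(i)} For $j\in I$, the function $L_j$ is holomorphic and $F_{j,k}$,
multiplied by a suitable nonvanishing holomorphic function, tends to
$G_j(\zeta_j)-L_j(u)$. Here $G_j$ is nonconstant and meromorphic in $Y_j$, and no
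value of $L_j$ is totally ramified for~$G_j$.

{\rm(ii)} For $j\in J$ we have $A_{j,k}\to L_j(u)$, and $L_j$ omits~$E_j$.

Then \eqref{system} has an $\varepsilon$-diagonal solution in~$\widehat\Omega$.
\end{la}
\begin{proof}
For $j\in J$, either $L_j\equiv\infty$ or $L_j$ is algebraic of degree at
most~$d$. Let $K$ be the set of $j\in J$ for which $L_j$ is a branch $a_j(u_j)$
of a germ in $T_j$, and let $J'=J\backslash K$. By (N2), (N3) and Hurwitz's
theorem, the equations $f_j(u_j)=L_j(u)$ with $j\in J'$ are not ramified. By
(ii), none of the equations with $j\in J$ is exceptional. The induction
hypothesis gives a common solution $v\in X^*$ of these $|J|$ equations, and
weights for which \eqref{diag} holds for all $j\in J'$.

Let $j\in K$, and write
$f_j(u_j)-a_j(u_j)=\gamma_j(u_j-v_j)^{m_j}+\cdots$ with $\gamma_j\neq0$. By (N3)
and Lemma~\ref{compact}(b), there are nonzero constants $\beta_{j,k}\to0$ such
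that, along a subsequence, $(A_{j,k}-a_j)/\beta_{j,k}$ tends to a function $U_j$
without zeros on~$X$. We make the further substitution
$$u_j=v_j+\beta_{j,k}^{1/m_j}\zeta_j\qquad(j\in K).$$
After division by nonvanishing factors, the system \eqref{system} tends to
\begin{align*}
f_j(u_j)&=L_j(u_{J'},v_K)&&(j\in J'),\\
G_j(\zeta_j)&=L_j(u_{J'},v_K)&&(j\in I),\\
\gamma_j\zeta_j^{m_j}&=U_j(\zeta_I,u_{J'},v_K)&&(j\in K).
\end{align*}
This system is triangular. We take $u_{J'}=v_{J'}$, then simple roots $\zeta_j$
for $j\in I$, which exist by (i), and finally roots $\zeta_j$ for $j\in K$, which
are simple since $U_j\neq0$. We keep the weights for $J'$, choose large weights
for $I$, and still larger ones for~$K$. Then the solution is
$\varepsilon$-diagonal. Its Jacobian matrix is invertible, so for large $k$ the
$k$-th system has a solution nearby, and the strict inequalities \eqref{diag}
persist.
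\end{proof}

\subsection{Proof of the Proposition}
It remains to construct substitutions as in Lemma~\ref{glue}. We write
$z'=(z_2,\dots,z_n)$ and pass to subsequences without changing the notation.

{\em Case 1}. All sets $E_j$ are empty.

Here only $z_1$ will tend to~$\infty$. This extends the idea of looking for fixed
points near poles~\cite{Ber92}. Let $Q'(z')$ be the leading coefficient of $Q$
with respect to $z_1$, and let $X'$ be the universal covering of
$\{z'\in D^{n-1}:Q'(z')\neq0\}$. If $z'$ lies in a compact subset of $X'$ and
$|z_1|$ is large, then $|Q|$ is bounded below, so that $A_j$ and $1/A_j$ grow at
most polynomially in~$z_1$. Together with (N1) this gives expansions
$$A_j(z)=\sum_{\nu\leq\nu_j}c_{j,\nu}(z')z_1^\nu,$$
where the $c_{j,\nu}$ are holomorphic on $X'$ and $c_{j,\nu_j}$ has no zeros. In
particular, for $j\geq2$ the function $A_j$ has a limit $L_j(z')$ as
$z_1\to\infty$.

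Let $\nu$ be the largest index for which $c_{1,\nu}$ is not constant. Put
$L_1=c_{1,\nu}$ and $a(z_1)=\sum_{\mu>\nu}c_{1,\mu}z_1^\mu$. Then
$(A_1-a)/z_1^\nu\to L_1$ as $z_1\to\infty$, and $L_1$ is algebraic by
Lemma~\ref{compact}. Lemma~\ref{lehto}, applied to $(f_1-a)/z_1^\nu$, yields maps
$\ell_{1,k}$ and a limit~$G_1$. By Lemma~\ref{nev} and \eqref{level} there is a
nonzero multiple $Q^*$ of $Q'$ such that $L_1$ takes no totally ramified value of
$G_1$ where $Q^*\neq0$. Thus Lemma~\ref{glue} applies with $I=\{1\}$.

{\em Case 2}. Some $E_j$ is not empty.

If $E_j\neq\emptyset$, then $f_j$ is holomorphic in~$D$. We call such a function
{\em tame} if every sequence $r_k\to\infty$ has a subsequence along which
$f_j(r_ku)\to\infty$ outside a finite subset of~$\C^*$. We renumber the variables
and choose a sequence $r_k\to\infty$ as follows.

{\em Case 2.1}. One of these functions, say $f_1$, is not tame. We take a
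sequence $(r_k)$ which has no such subsequence.

{\em Case 2.2}. All these functions are tame. Let $f_1$ be one of them. Then
$0\notin E_1$, since otherwise $\min_{|z|=r}|f_1(z)|\to0$ as $r\to\infty$. So
$f_1$ has zeros $\xi_k\to\infty$. We put $r_k=|\xi_k|$ and may assume that
$\xi_k/r_k\to v_1$.

Up to the last step we treat the two subcases together.

{\em Step 1. The orders of magnitude of the other variables.}
For $j\geq2$ with $E_j=\{\infty\}$ put
$$h_j=\log|A_j|,\qquad\lambda_j(t)=\log M(e^t,f_j).$$
For $j\geq2$ with $E_j=\{0,\infty\}$ put
$$h_j=\bigl|\log|A_j|\bigr|,\qquad
\lambda_j(t)=\min\{\log M(e^t,f_j),\log M(e^t,1/f_j)\}.$$
Let $C$ be the constant of Lemma~\ref{lift} for the units in~(N3). Choose
$\tau\geq2+\log R$ so large that each $\lambda_j$ has slope at least $4C$ on
$[\tau,\infty)$. Then
$$\mu_j(x):=\min\{t\geq\tau:\lambda_j(t)\geq x\}$$
has Lipschitz constant $1/(4C)$, and $\mu_j(x)=o(x)$ as $x\to+\infty$. For fixed
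large $k$ define $\Phi:\widehat\Omega\to H$ by $\Phi_1=\log r_k$ and, for
$j\geq2$,
$$\Phi_j=\mu_j\circ h_j\ \text{ if }E_j\neq\emptyset,\qquad
\Phi_j=\tau\ \text{ if }E_j=\emptyset.$$
For each admissible $p$, Lemma~\ref{lift}(b) gives an admissible $p'$ with
$t(p')=\Phi(p)$ and
$$|\Phi(p')-t(p')|=|\Phi(p')-\Phi(p)|\leq\tfrac14\bigl(1+|\Phi(p)-t(p)|\bigr).$$
After finitely many repetitions we reach an admissible point $p_k$ with
\begin{equation}\label{fixed}
|\Phi(p_k)-t(p_k)|\leq1.
\end{equation}
By Lemma~\ref{lift}(a) we have $\Phi_j(p_k)=o(|t(p_k)|)$ for $j\geq2$. Hence
\begin{equation}\label{top}
|t(p_k)|\sim\log r_k\quad\text{and}\quad
\Phi_j(p_k)=o(\log r_k)\ \text{ for }j\geq2.
\end{equation}
We may assume that $\Phi_j(p_k)\to\infty$ for $j$ in a set $I$ containing $1$,
while $\Phi_j(p_k)$ is bounded for $j$ in the complementary set~$J$. Put
$\sigma_{j,k}=\Phi_j(p_k)$ for $j\in I$ and $\sigma_{j,k}=0$ for $j\in J$.

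If $j\in I\backslash\{1\}$, then $E_j\neq\emptyset$ and
$h_j(p_k)=\lambda_j(\sigma_{j,k})$ for large~$k$. When $E_j=\{0,\infty\}$ we are
free to replace $f_j$ and $A_j$ by their reciprocals. Thus we may assume that
\begin{equation}\label{size}
\log|A_j(p_k)|=\lambda_j(\sigma_{j,k})\qquad(j\in I\backslash\{1\}).
\end{equation}

{\em Step 2. The limits of the algebraic functions.}
Substitute $z=e^{\sigma_k}u$. We may assume that
$Q(e^{\sigma_k}u)/\|Q\|_{\sigma_k}$ tends to a nonzero polynomial. By
\eqref{top}, all monomials of the limit have the same degree in~$u_1$. So the
limit has the form $u_1^lQ'(u')$. Let $X'$ be the universal covering of
$$\Omega'=\{u'\in(\C^*)^{I\backslash\{1\}}\times D^J:Q'(u')\neq0\}.$$
The point $p_k$ is admissible and $\sigma_k-t(p_k)$ is bounded by~\eqref{fixed}.
We may therefore assume that the $u$-coordinates of $p_k$ tend to a point of
$\C^*\times\Omega'$. Let $(x_1,x')\in\C^*\times X'$ lie over this point. Every
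compact subset of $\C^*\times\Omega'$ is mapped into $\Omega$ for large~$k$. By
(N1), continuation of the branch of $A$ at $p_k$ thus defines sequences
$(A_{j,k})$ on $\C^*\times X'$. By Lemma~\ref{compact}(b) we may assume that each
unit in (N3), divided by its value at $p_k$, converges there to an algebraic
function without zeros.

Let $j\in J$. If $E_j\neq\emptyset$, then $h_j(p_k)$ is bounded above. So in any
case we may assume that $A_j(p_k)$ tends to a point of $\CC\backslash E_j$. Hence
\begin{equation}\label{bounded}
A_{j,k}\text{ converges to a function which omits }E_j\qquad(j\in J).
\end{equation}

For $j\in I$ we write the $j$-th equation as $g_{j,k}(u_j)=B_{j,k}(u)$. If
$j\neq1$, we take
$$g_{j,k}(u_j)=\frac{f_j(e^{\sigma_{j,k}}u_j)}{A_j(p_k)},\qquad
B_{j,k}=\frac{A_{j,k}}{A_j(p_k)}.$$
For $j=1$ we put $a_k(u_1)=A_{1,k}(u_1,x')$ and
$b_k=\max_{i\geq2}|(z_i\partial_iA_1)(p_k)|>0$, and take
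$$g_{1,k}(u_1)=\frac{f_1(r_ku_1)-a_k(u_1)}{b_k},\qquad
B_{1,k}=\frac{A_{1,k}-a_k}{b_k}.$$
By Lemma~\ref{lift}(a) and \eqref{top}, $a_k$ and $b_k$ satisfy the bounds
required in Lemma~\ref{harnack}. We claim that, along a subsequence, the
following holds for each $j\in I$.
\begin{equation}\label{moving}
\begin{minipage}{0.85\textwidth}
$B_{j,k}$ tends to an algebraic function $B_j$, and for some $i\neq j$ the
derivative $\partial_iB_j$ has no zeros.
\end{minipage}
\end{equation}

For $j=1$, the choice of $b_k$ allows us to assume that $\partial_iB_{1,k}$
converges for all $i\geq2$, and that one of the limits has no zeros. Since
$B_{1,k}(u_1,x')=0$, the sequence $(B_{1,k})$ itself converges. Its limit is
algebraic by Lemma~\ref{compact}(a).

For $j\neq1$ we already know that $B_j$ exists and has no zeros. By (N3) and
Hurwitz's theorem it suffices to show that $B_j$ does not depend on $u_j$ alone.
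Suppose that it does. Let $P(z,A_j)=0$ with $P\neq0$. After normalization, the
polynomials $P(e^{\sigma_k}u,A_j(p_k)w)$ have a limit $P_\infty\neq0$, and
$P_\infty(u,B_j)=0$. Regard $P_\infty$ as a polynomial in the $u_i$ with
$i\neq j$. Each of its coefficients vanishes for $w=B_j(u_j)$. As $B_j\neq0$, a
nonzero coefficient must contain monomials $u_j^\alpha w^\beta$ and
$u_j^{\alpha'}w^{\beta'}$ with $\beta\neq\beta'$. Since both survive in the
limit, \eqref{size} shows that
$$(\alpha-\alpha')\sigma_{j,k}+(\beta-\beta')\lambda_j(\sigma_{j,k})=O(1).$$
This is impossible, because $\sigma_{j,k}\to\infty$ and
$\lambda_j(t)/t\to\infty$. Thus \eqref{moving} is proved.

{\em Step 3. The singular points.}
By Lemma~\ref{zal}(a) we may assume, for each $j\in I$, that $(g_{j,k})$
converges outside its set $S_j\subset\C^*$ of singular points.

For $j\in I\backslash\{1\}$ the set $S_j$ is infinite. Indeed, \eqref{size} gives
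$M(1,g_{j,k})\geq1$, and hence $M(\rho,g_{j,k})\to\infty$ for all $\rho>1$. If
$S_j$ were finite, it would follow that $g_{j,k}\to\infty$ in
$\C^*\backslash S_j$. But if $E_j=\{\infty\}$, then $M(1,g_{j,k})=1$. And if
$E_j=\{0,\infty\}$, then the minimum of $|g_{j,k}|$ on every circle $|u|=\rho$
tends to~$0$. Either way we have a contradiction.

In Case~2.1 the set $S_1$ is also infinite, by Lemma~\ref{harnack} and the choice
of~$(r_k)$.

In Case~2.2 we have $v_1\in S_1$. For $f_1$ is tame, so by Lemma~\ref{harnack},
with $0$ and $1$ in place of $a_k$ and $b_k$, we may assume that
$\log|f_1(r_ku)|/\log r_k\to+\infty$ on every small circle around~$v_1$. Thus
$g_{1,k}\to\infty$ on such a circle. On the other hand, $f_1(r_ku)$ has a zero
inside the circle, and by Rouch\'e's theorem so does~$g_{1,k}$.

{\em Step 4. The choice of singular points.}
Let $d'$ be a bound for the degrees of the~$B_j$. Suppose that $j\in I$,
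$v\in S_j$, and that $G$ is a Zalcman limit of $(g_{j,k})$ at~$v$. By
\eqref{moving}, $B_j$ is nonconstant on each component of the slice $u_j=v$.
Lemma~\ref{nev} and \eqref{level} therefore give a nonzero polynomial $P_{j,v}$
in the variables $u_i$, $i\neq j$, of degree at most $4d'$, with the following
property: if $u_j=v$ and $P_{j,v}\neq0$, then $B_j(u)$ is not totally ramified
for~$G$.

In Case~2.1 we fix an integer $q>\deg Q'+4nd'$ and select $q$ points from
each~$S_j$. We pass to a subsequence along which there are Zalcman limits at all
these points. Recall that a nonzero polynomial of degree $N$ vanishes on at most
a proportion $N/q$ of a product of $q$-element sets~\cite{Sch}. Choose
$v_I=(v_j)_{j\in I}$ at random among the selected points. The probability that
$Q'$ becomes the zero polynomial in $u_J$ when we put $u_I=v_I$ is at most
$\deg Q'/q$. Conditioning on $v_j$, we see that the corresponding probability for
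$P_{j,v_j}$ is at most $4d'/q$. So we can choose $v_I$ such that
$$Q^*:=\Bigl(Q'\prod_{j\in I}P_{j,v_j}\Bigr)\Big|_{u_I=v_I}$$
is not the zero polynomial.

In Case~2.2 the point $v_1$ is already given, and we take a Zalcman limit there.
For $j\in I\backslash\{1\}$ the function $f_j$ is tame, so we may assume that the
zeros of $g_{j,k}$ accumulate only at a finite subset $Z_j$ of~$\C^*$. Since the
sets $S_j$ are infinite, we can choose $v_j\in S_j\backslash Z_j$ such that
$$Q^*:=(Q'P_{1,v_1})|_{u_I=v_I}$$
is not the zero polynomial. We take Zalcman limits at these points~$v_j$. They
omit $0$ and $\infty$, and so have no other totally ramified values by
Lemma~\ref{nev}. Recall that $B_j$ omits $0$ and $\infty$ for $j\neq1$.

In both subcases we now have, for each $j\in I$, a Zalcman limit
$$G_j(\zeta)=\lim_{k\to\infty}g_{j,k}(v_{j,k}+\rho_{j,k}\zeta)$$
at $v_j$ such that $B_j(v_I,u_J)$ is not totally ramified for $G_j$ when
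$Q^*(u_J)\neq0$. Lift the map $u_J\mapsto(v_I,u_J)$ to a map
$X^*\to\C^*\times X'$, and put
$$\ell_{j,k}(\zeta)=e^{\sigma_{j,k}}(v_{j,k}+\rho_{j,k}\zeta)\qquad(j\in I).$$
Then hypothesis (i) of Lemma~\ref{glue} holds with $L_j=B_j(v_I,\cdot)$, and (ii)
follows from~\eqref{bounded}. This completes the proof of the Proposition and of
Theorem~\ref{strong}.\qed

\section{Proof of Theorem~\ref{main}}\label{proof1}
If $\pi_j(V)$ lies in an exceptional curve of $f_j$, then $z_j$ takes only
finitely many values at the points in question. As $V$ is dominant, these points
are not dense.

Suppose now that there is no such $j$, and let $W$ be a proper subvariety of~$V$.
We have to find one of the points in $V\backslash W$. Let $N$ be the set of all
$j$ for which the closure of $\pi_j(V)$ is a curve~$C_j$. Choose $R$ so large
that each $C_j$ is an unbranched covering over~$D$. Since $C_j$ is not
exceptional, it has a component $C_j^0$ over $D$ which is given by a germ that is
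not exceptional for~$f_j$.

For $j\notin N$, the exceptional algebraic germs of $f_j$ lie on at most two
curves, by Lemma~\ref{germs}. We add the preimages of these curves under
$\pi_j|_V$ to~$W$. We also add the singular points of $V$ and the points where
the projection $V\to\C^n$ is not a submersion. Then $W$ is still a proper
subvariety.

The natural map
$$V\to\prod_{j\in N}C_j\times\C^{n-|N|}$$
has an $n$-dimensional image, and its target is irreducible of dimension~$n$.
Hence the image of $V\backslash W$ is dense in the Euclidean topology. So there
is a point $p\in V\backslash W$ over $D^n$ with $\pi_j(p)\in C_j^0$ for all
$j\in N$. Intersect $V$ with a general affine subspace through $p$ of codimension
$\dim V-n$. Near $p$ the intersection is the graph of an algebraic map
$w=A(z)$. Choose $Q\neq0$ so that $A$ can be continued holomorphically along all
paths in $\{Q\neq0\}$, with its graph remaining in $V\backslash W$.

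We continue $A$ within $\Omega$, starting near~$p$. For $j\in N$ the point
$(z_j,A_j)$ stays on $C_j^0$. For $j\notin N$ it avoids the curves containing the
exceptional algebraic germs of~$f_j$. Thus no equation of \eqref{system} is
exceptional, and the Proposition gives the required point of
$V\backslash W$.\qed

\section{Proof of Theorems~\ref{cycles} and~\ref{henon}}\label{proof34}
In this section the indices of $z_j$, $f_j$, $\delta_j$ and $\kappa_j$ are taken
modulo~$n$.

\subsection{Proof of Theorem~\ref{cycles}}
Apply Theorem~\ref{strong} with $A_j=z_{j+1}$. Then \eqref{diag} reads
$\kappa_{j+1}<\varepsilon\kappa_j|f_j'(z_j)|$. Multiplying these inequalities
gives $|f_1'(z_1)\cdots f_n'(z_n)|>\varepsilon^{-n}$.\qed

\subsection{Proof of Theorem~\ref{henon}}
Let $H_j(z,w)=(f_j(z)-\delta_jw,z)$ for $1\leq j\leq n$, where $n\geq3$. Apply
Theorem~\ref{strong} with $A_j=z_{j+1}+\delta_jz_{j-1}$. For each
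$\varepsilon$-diagonal solution, $(z_1,z_n)$ is a fixed point of
$H_n\circ\dots\circ H_1$, and these fixed points are Zariski dense in~$\C^2$.
Here \eqref{diag} reads
$$\kappa_{j+1}+|\delta_j|\kappa_{j-1}<\varepsilon\kappa_j|f_j'(z_j)|.$$
The derivative of $H_j$ maps a tangent vector $(x_j,x_{j-1})$ to $(x_{j+1},x_j)$,
where $x_{j+1}=f_j'(z_j)x_j-\delta_jx_{j-1}$. Put $\eta_j=|x_j|/\kappa_j$. If
$\eta_j\geq\eta_{j-1}$, then
$$\kappa_{j+1}\eta_{j+1}\geq
\bigl(\kappa_j|f_j'(z_j)|-|\delta_j|\kappa_{j-1}\bigr)\eta_j
\geq\kappa_{j+1}\eta_j/\varepsilon.$$
Starting with $(x_1,x_0)=(1,0)$ we find that $\eta_{j+1}\geq\eta_j/\varepsilon$
for all $j\geq1$. So the derivative of the composition at the fixed point has an
eigenvalue of modulus at least~$\varepsilon^{-n}$. Its determinant is
$\delta_1\cdots\delta_n$. Hence the fixed point is a saddle once $\varepsilon$ is
small enough.\qed

\end{document}
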